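\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{mathpazo}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newcommand{\QED}{\hspace*{\fill}$\square$\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\rk}{\operatorname{rank}}
\begin{document}
\begin{center}
{\bf\Large Nodal Torus Fibrations and Symplectic Foliations\\
on Products of Spheres}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that a product of spheres of dimension $m$ which has a factor $S^3$
carries regular Poisson structures of every even rank up to $m-3$, and
$m-4$ commuting vector fields which are everywhere linearly independent.
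Both come from a fibration of the product over $S^3$ by tori, with nodal
fibers over a link. The monodromy kills all the superfluous homology of
the torus, and around the nodal fibers the foliation is completed by
symplectic leaves with cylindrical ends.
\end{abstract}
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

Mitsumatsu \cite{Mi1}, \cite{Mi2} constructed symplectic foliations of
codimension one on $S^5$ by making the ends of certain Milnor fibers
cylindrical. Mori \cite{Mo} and Gironella--Toussaint \cite{GT} obtained
further examples in dimension five. The question behind these works is
which closed manifolds carry regular Poisson structures of a given rank.
In rank two it is answered by Thurston's theory \cite{Th}, and on open
manifolds there is an $h$-principle \cite{FF}. The difficult case is that
of large rank and small corank on a closed manifold with little
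cohomology. As explained in \cite{Mi2}, Milnor open books give no examples
beyond dimension five.

\begin{df}{\rm
A {\it symplectic foliation} is a foliation with a 2-form which is closed
and non-degenerate on each leaf. If the leaves have dimension $2k$, this
is the same as a {\it regular Poisson structure of rank} $2k$. The
{\it rank} of a manifold, in the sense of Milnor, is the largest number of
commuting vector fields on it which are linearly independent at every
point. Everything in this article is of class $C^\infty$.
}\end{df}

Kasuya, Kodama, Mitsumatsu and Mori \cite{KKMM} found that the above
foliations of $S^5$ are pulled back from $S^3$ by a map whose fibers are
smooth or nodal 2-tori. We take this picture as a starting point, but let
the fibers have arbitrary dimension and put the monodromy in the
directions transverse to the leaves. Then the monodromy need not preserve
a symplectic form, and we can use the whole special linear group.

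\begin{thm}\label{thm:main}{\rm
Let $M=S^{n_1}\times\dots\times S^{n_t}\times S^3$, where
$n_1,\dots,n_t\geq1$ are arbitrary, and let $m=\dim M$.
\begin{itemize}
\item[(1)] $M$ admits a regular Poisson structure of rank $2k$ for every
$2k\leq m-3$.
\item[(2)] $M$ admits a locally free action of $\R^{m-4}$, that is,
$\rk M\geq m-4$.
\end{itemize}
}\end{thm}

For instance, $S^{2k}\times S^3$ has a symplectic foliation of codimension
three for every $k$, and $SU(2)^r$ has rank at least $3r-4$, while its
maximal torus has dimension $r$. By Chatelet--Rosenberg \cite{CR} a closed
orientable $m$-manifold of rank at least $m-1$ is a torus bundle over a
torus. So (2) determines the rank of these products up to an error of two,
whatever the number and the dimensions of the factors. Recall that even
spheres have rank zero and that $S^3$ has rank one (Lima \cite{L}). That
the rank is not additive on products was shown by Turiel--Wasserman
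\cite{TW}, using mapping tori.

The idea of killing the homology of a torus by monodromy is due to Cappell
and Shaneson \cite{CS2}. They use one matrix $A\in SL(n;\Z)$ such that
$\bigwedge^jA-1$ is invertible over $\Z$ for all $0<j<n$, and such
matrices are known only for small $n$ (see \cite{EIP}). We replace the
circle by the complement of a link in $S^3$. The different exterior powers
can then be adjusted independently, by moves in the spirit of homology
surgery \cite{CS1} and of Wall's realization of intersection forms
\cite{W}.

In Section \ref{sec:nodal} we define nodal torus fibrations. In Section
\ref{sec:foliation} we obtain foliations and vector fields from them. The
key is the construction of such fibrations on products of spheres in
Section \ref{sec:fibration}. Section \ref{sec:remarks} says what the
method leaves open.

\section{Nodal torus fibrations}\label{sec:nodal}

\subsection{The fishtail}

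Let $F\to\Delta$ be the standard holomorphic family of plane cubics over a
small closed disc, whose fiber over $0$ has one node and whose fiber over
$z\neq0$ is $\C/(\Z+\Z\tau)$, $\tau=(\log z)/2\pi i$. It carries a
K\"ahler form $\omega_F$. It deformation retracts to the union of a
regular fiber and a disc attached along the vanishing cycle.

We use polar coordinates $(r,\theta)$ on $\Delta$, scaled so that
$0\leq r\leq5$ and $\theta\in\R/\Z$, and write points of the fibers as
$x+y\tau$. The regular part of $F$ is then $(0,5]\times\R\times T^2$
modulo $(r,\theta+1,x,y)\sim(r,\theta,x+y,y)$. The vector fields
$$
\xi=\partial_x,\qquad \zeta=\partial_y-\theta\,\partial_x
$$
are well defined there and frame the fibers. Relative to this frame, the
parallel transport from $0$ to $\theta$ is the shear
$(x,y)\mapsto(x+\theta y,y)$. The zero section extends over $\Delta$, and
$\xi$ extends along it without vanishing. Hence the frame $(\xi,\zeta)$
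along the boundary of the zero section extends to a trivialization of its
normal bundle.

Together with the constant frame of $\Delta$, the fields $\xi,\zeta$ give
a trivialization of $TF|_{\partial F}$, which we call standard.

\begin{lem}\label{lem:F}{\rm
$F$ has a stable framing which differs on $\partial F$ from the standard
one by a map $u_F:\partial F\to SO$ supported in a small ball.
}\end{lem}
{\bf Proof}. The first obstruction to extending the standard framing lies
in $H^2(F,\partial F;\Z/2)=\Z/2$. It is detected on the zero section, so
it vanishes. As $\pi_2SO=0$, the framing extends to the complement of a
ball. Move this ball to the boundary. \QED

We choose the support of $u_F$ away from the zero section and from the
fiber $\theta=0$.

\subsection{Fibrations over 3-manifolds}

\begin{df}\label{df:nodal}{\rm
A {\it nodal $T^n$-fibration} is a map $\pi:M\to N$ of closed manifolds,
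$\dim N=3$, with a possibly empty link $L\subset N$ such that
\begin{itemize}
\item[(i)] over $N\setminus L$ it is a $T^n$-bundle with structure group
$SL(n;\Z)$;
\item[(ii)] over a tubular neighborhood of each component of $L$ it is
isomorphic, linearly on the regular fibers, to the model
$F\times T^{n-2}\times S^1\to\Delta\times S^1$.
\end{itemize}
We write $(t_1,\dots,t_{n-2})$ and $s$ for the coordinates of $T^{n-2}$
and $S^1$. The fibration is {\it framed} if over $N\setminus L$ there are
everywhere independent vector fields $v_1,\dots,v_n$, tangent to the
fibers and translation invariant on each, which in every model are linear
combinations with constant coefficients of
$\xi,\zeta,\partial_{t_1},\dots,\partial_{t_{n-2}}$.
}\end{df}

\section{Symplectic foliations adapted to the fibration}\label{sec:foliation}

\begin{prop}\label{prop:foliation}{\rm
Let $M\to N$ be a framed nodal $T^n$-fibration with $n\geq3$. Then
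$\rk M\geq n-1$, and $M$ admits regular Poisson structures of every even
rank $2k\leq n$.
}\end{prop}
{\bf Proof}. Replacing $t_1$ by $-t_1$ where necessary, we can assume that
the constant matrices in Definition \ref{df:nodal} have positive
determinant. Deforming the frame and shrinking the neighborhoods, we then
arrange
$(v_1,\dots,v_n)=(\xi,\zeta,\partial_{t_1},\dots,\partial_{t_{n-2}})$ in
every model.

The fields $v_i$ commute. Discard $v_2$, and in each model replace $v_1$ by
$$
\cos\chi(r)\,\xi+\sin\chi(r)\,\partial_s ,
$$
where $\chi=\pi/2$ near $r=0$ and $\chi=0$ near $r=5$. This gives
independent commuting fields $X_1,\dots,X_{n-1}$ on all of $M$. For
$2k\leq n-1$ the bivector $X_1\wedge X_2+\dots+X_{2k-1}\wedge X_{2k}$ is a
regular Poisson structure.

It remains to treat $2k=n\geq4$. Outside the models the leaves are the
fibers, with the symplectic form dual to
$v_1\wedge v_2+\dots+v_{n-1}\wedge v_n$. In a model, take functions
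$\chi_1(r),\chi_2(r)$ with values in $[0,\pi/2]$ such that
$$
\chi_1=\tfrac\pi2\ \ (r\leq3),\quad \chi_1=0\ \ (r\geq4),\qquad
\chi_2=\tfrac\pi2\ \ (r\leq1),\quad \chi_2=0\ \ (r\geq2),
$$
and $\chi_2>0$ for $r<2$. On $\Delta\times T^2\ni(r,\theta,t_1,t_2)$ the
fields
$$
Y_1=\cos\chi_1\,\partial_{t_1}+\sin\chi_1\,\partial_\theta,\qquad
Y_2=\cos\chi_2\,\partial_{t_2}-\sin\chi_2\,\partial_r
$$
commute and are independent for $r>0$. They define an oriented foliation
$\G$, which for $r\leq1$ consists of the horizontal discs with their
complex orientation and so extends over $r=0$. The projection
$F\times T^2\to\Delta\times T^2$ is transverse to $\G$. Thus $\G$ pulls
back to a 4-dimensional foliation.

Let $\sigma$ be a 2-form on $\Delta\times T^2$ which is positive on $\G$
and equals $dt_1\wedge dt_2$ for $r\geq4$. For a constant $C>0$ the form
$\omega_F+C\sigma$ is closed on the 4-dimensional leaves. For $r\leq1$ it
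is K\"ahler on them. For $r\geq1$ they are torus bundles over leaves of
$\G$ and $\omega_F\wedge\sigma$ is a leafwise volume form, so
$(\omega_F+C\sigma)^2=\omega_F^2+2C\,\omega_F\wedge\sigma$ does not vanish
if $C$ is large.

Multiply the leaves by $T^{n-4}\times\{s\}$ and add
$dt_3\wedge dt_4+\cdots$ to the form. For $4\leq r\leq5$ the leaves are
the fibers. There we deform, as $r$ increases, the area forms given by
$\omega_F$ linearly to $dx\wedge dy$, and $C$ to $1$. The result matches
the structure outside the model. \QED

\begin{rem}{\rm
The leaves through the nodal fibers are products of $T^{n-4}$ and a
fishtail with a cylindrical end. This end winds around the
Kodaira--Thurston manifold $\partial F\times S^1$ at $r=2$, in the same
way as the ends of the Milnor fibers in \cite{Mi1}, \cite{Mi2}.
}\end{rem}

\section{Fibrations on products of spheres}\label{sec:fibration}

\begin{thm}\label{thm:fibration}{\rm
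Let $X=S^{n_1}\times\dots\times S^{n_t}$ with all $n_\alpha\geq2$, and let
$n=\dim X$. Then $X\times S^3$, with its standard smooth structure, is the
total space of a framed nodal $T^n$-fibration over $S^3$.
}\end{thm}

\noindent
{\bf Proof} of Theorem \ref{thm:main}. The cases $m\leq5$ and
$M=T^{m-3}\times S^3$ are obvious. Otherwise apply Theorem
\ref{thm:fibration} to the factors of dimension at least two, add the
circle factors to the fibers, and use Proposition \ref{prop:foliation}.
\QED

The rest of this section proves Theorem \ref{thm:fibration}. We construct
the fibration as the boundary of one over a 4-manifold.

\subsection{A fibration over the disc}

Divide $\{1,\dots,n\}$ into {\it blocks} of sizes $n_1,\dots,n_t$. A
{\it pair} $ab$ means an ordered pair of distinct elements of one block.
Let $e_1,\dots,e_n$ be the basis of $\Z^n$ and $y_1,\dots,y_n$ the dual
basis. Put $\Lambda=\bigwedge^*\Z^n=H_*(T^n)$, with its basis $e_I$,
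$I\subset\{1,\dots,n\}$. For a pair $ab$ let
$$
\tau_{ab}(v)=v+y_b(v)\,e_a .
$$
It acts on $\Lambda$ as $1+E_{ab}$, where $E_{ab}$ is the derivation which
replaces $e_b$ by $e_a$. The image of $E_{ab}$ is spanned by the $e_I$
with $a\in I$, $b\notin I$. We also put
$$
\ell_a=y_a-\sum_{c}y_c\qquad(c>a,\ c\text{ in the block of }a),
$$
so that for every pair
\begin{equation}\label{eq:ell}
\ell_a(e_a)=1,\qquad \ell_a(e_b)+\ell_b(e_a)=-1 .
\end{equation}
The projection $p_{ab}=(\ell_a,y_b):T^n\to T^2$ is an isomorphism on the
subtorus spanned by $e_a,e_b$. It gives a splitting
$T^n\cong T^2\times\ker p_{ab}$ in which $\tau_{ab}$ is the monodromy of
$F$ times the identity. The choice of $\ell_a$ will matter only in Lemma
\ref{lem:framing}.

\begin{constr}{\rm
In a disc $D$ take disjoint round discs $\Delta_{ab}$, one for each pair,
and let $P$ be the complement of their interiors. Join a base point
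$*\in\partial D$ by disjoint arcs to the points $\theta=0$ of the circles
$\partial\Delta_{ab}$. The arcs and circles form a graph $\Gamma$, which
is a deformation retract of $P$, and give free generators $x_{ab}$ of
$\Pi=\pi_1(P,*)$. We compose loops from right to left. Take the
$T^n$-bundle over $P$ with monodromy $\rho(x_{ab})=\tau_{ab}$, and glue in
$F\times\ker p_{ab}$ over each $\Delta_{ab}$. The result is denoted by
$E\to D$, and its fiber over $*$ by $T^n$.
}\end{constr}

The space $E$ deformation retracts to $T^n$ with one copy of
$D^2\times\ker p_{ab}$ attached for each pair, $\partial D^2$ going to the
circle $e_a$. Therefore $C=H_{*+1}(E,T^n)$ is the direct sum over all
pairs of copies of $E_{ab}\Lambda$. We write $[w]_{ab}$ for the element
$w\in E_{ab}\Lambda$ in the copy labelled $ab$. The boundary map
$\partial:C\to\Lambda$ sends $[w]_{ab}$ to $w$. Its cokernel is freely
generated by the $e_I$ for which $I$ is a union of blocks. This is a copy
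of $H_*(X)$.

Transporting a cycle along a loop $g\in\Pi$ defines
$\mathsf D(g):\Lambda\to C$ with $\partial\mathsf D(g)=\rho(g)-1$. We have
\begin{equation}\label{eq:fox}
\mathsf D(gh)=\mathsf D(g)\rho(h)+\mathsf D(h),\qquad
\mathsf D(x_{ab})w=[E_{ab}w]_{ab}.
\end{equation}
The second formula holds because $\mathsf D(x_{ab})w$ lies in the summand
$ab$, on which $\partial$ is injective.

We call {\it relators} the following elements of $\ker\rho$, which are
among Steinberg's relations:
\begin{align*}
g_{abc}&=(x_{ac}x_{bc}x_{ab})^{-1}x_{ab}x_{bc}
&&(a,b,c\text{ distinct, in one block}),\\
g_{ab,cd}&=(x_{cd}x_{ab})^{-1}x_{ab}x_{cd}
&&(ab,\ cd\text{ pairs in different blocks}).
\end{align*}

\begin{lem}\label{lem:relators}{\rm
The images of $\mathsf D(g)$, for the relators $g$, span $\ker\partial$.
}\end{lem}
{\bf Proof}. Using (\ref{eq:fox}) and $E_{ac}E_{bc}=E_{ac}E_{ab}=0$ we get
\begin{align*}
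\mathsf D(g_{abc})w&=[E_{ab}E_{bc}w]_{ab}-[E_{ac}w]_{ac}-[E_{bc}E_{ab}w]_{bc},\\
\mathsf D(g_{ab,cd})w&=[E_{ab}E_{cd}w]_{ab}-[E_{ab}E_{cd}w]_{cd}.
\end{align*}
Let $a\in I$, $c\notin I$, and take
$w=\pm e_{(I\setminus\{a\})\cup\{c\}}$ with $E_{ac}w=e_I$. Recall that
$E_{ac}=E_{ab}E_{bc}-E_{bc}E_{ab}$. If $b\notin I$, then $E_{ab}w=0$ and
the first formula gives $[e_I]_{ab}-[e_I]_{ac}$. If $b\in I$, then
$E_{bc}w=0$ and it gives $[e_I]_{bc}-[e_I]_{ac}$. The second formula gives
$[e_I]_{ab}-[e_I]_{cd}$ for pairs in different blocks. So we obtain the
difference of any two basis elements of $C$ lying over the same $e_I$, and
these span $\ker\partial$. \QED

\subsection{A fibration over a 4-manifold}

Put $B_0=D\times D^2$ and $W_0=E\times D^2$. The critical values of
$W_0\to B_0$ meet $\partial B_0=S^3$ in a trivial link $L$. Its exterior
$Y=(P\times\partial D^2)\cup(\partial D\times D^2)$ has fundamental group
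$\Pi$.

A framed link $\gamma=\gamma_1\cup\dots\cup\gamma_s$ in the interior of
$Y$, with paths from its components to the base point, is
{\it admissible} if
\begin{itemize}
\item[(a)] in $S^3$ it is a split union of $0$-framed Hopf links;
\item[(b)] in $\Pi$ each component represents a relator or $1$, and every
relator occurs.
\end{itemize}
Such links exist for every large even $s$. Indeed, $\Pi$ is generated by
meridians of $L$, so an isotopy in $S^3$ which crosses $L$ can give the
components any homotopy classes in $Y$.

\begin{constr}{\rm
Attach 2-handles to $B_0$ along an admissible link to obtain $B$. By (b)
the flat torus bundle extends over the handles as a product, and we obtain
$\pi:W\to B$ with $\dim W=n+4$. By (a), $B$ is a punctured connected sum
of copies of $S^2\times S^2$. So $M=\partial W\to\partial B=S^3$ is a
nodal $T^n$-fibration.
}\end{constr}

The manifold $M$ is simply connected. Its fundamental group is generated
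by loops in the zero section, which is a 3-sphere, and by the circles
$e_a$, which are vanishing cycles.

\begin{lem}\label{lem:framing}{\rm
\begin{itemize}
\item[(1)] The fibration $M\to S^3$ is framed.
\item[(2)] There is a map $c:W\to X$ whose restriction to the fiber $T^n$
is the product of degree one collapses $T^{n_\alpha}\to S^{n_\alpha}$.
\item[(3)] $W$ has a stable framing which is translation invariant on the
fiber $T^n$.
\end{itemize}
}\end{lem}
{\bf Proof}. (1) Let $B^\circ$ be the union of $P\times D^2$ and the
handles, and let $\V$ be the flat $\R^n$-bundle over it given by $\rho$.
Frame $\V$ over the arcs of $\Gamma$ by $e_1,\dots,e_n$, and over the
circles by constant combinations of the model frame. Extend this over
$P\times D^2$ by retraction. Relative to this frame, the transport along
$x_{ab}$ is the straight path from $1$ to $\tau_{ab}$. The transport along
a relator is therefore a loop in a connected unipotent subgroup of
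$SL(n;\R)$, and is contractible. So the frame extends over the handles.

(2) All of this can be done block by block. Thus $W$ is the fiber product
over $B$ of fibrations $W_\alpha$ with fibers $T^{n_\alpha}$, and the zero
section of $W_\alpha$ has trivial normal bundle. The Pontryagin--Thom maps
$W_\alpha\to S^{n_\alpha}$ of these sections give $c$.

(3) The constant frame of $B_0$ extends over $B$, since the framings of
the handles are even. With (1) it gives a framing of $\pi^{-1}(B^\circ)$.
Define $u$ over $\Gamma$ to be $u_F\circ p_{ab}$ over
$\partial\Delta_{ab}$ and $1$ over the arcs, and extend it by retraction
to $u:\pi^{-1}(P\times D^2)\to SO$. By Lemma \ref{lem:F}, the framing
twisted by $u$ extends over $W_0$. It suffices to show that $u$ extends
over the handles.

Over a loop $g\in\Pi$ the map $u$ defines a class
$\kappa(g)\in[\Sigma T^n,SO]$, and
$$
\kappa(gh)=\rho(h)^*\kappa(g)+\kappa(h),\qquad
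\kappa(x_{ab})=(\ell_a,y_b)^*\kappa_0
$$
for a fixed $\kappa_0\in[\Sigma T^2,SO]$. For homomorphisms
$\phi,\psi:T^n\to S^1$, the class $(\phi,\psi)^*\kappa_0$ is bilinear and
alternating in $(\phi,\psi)$. Indeed, it is enough to check this on $T^3$,
where $[\Sigma T^3,SO]=H^2(T^3;\pi_3SO)$ because $\pi_2SO=\pi_4SO=0$. So
we may compute with 2-forms, writing $\kappa(x_{ab})=\ell_a\wedge y_b$.
From $\tau_{ab}^*\phi=\phi+\phi(e_a)y_b$ we find
\begin{align*}
\kappa(x_{ab}x_{bc})
&=\ell_a\wedge y_b+\ell_a\wedge y_c+\ell_b\wedge y_c-\ell_a(e_b)\,y_b\wedge y_c,\\
\kappa(x_{ac}x_{bc}x_{ab})
&=\ell_a\wedge y_b+\ell_a\wedge y_c+\ell_b\wedge y_c+(1+\ell_b(e_a))\,y_b\wedge y_c .
\end{align*}
These agree by (\ref{eq:ell}), so $\kappa(g_{abc})=0$. Also
$\kappa(g_{ab,cd})=0$, since the monodromy of one block fixes the forms of
the others. Hence $u$ is null-homotopic over each $\gamma_i$. \QED

\subsection{The intersection form}

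By excision $H_{*+2}(W,W_0)=\Lambda^s$. Define
$$
K=\Big\{x\in\Lambda^s\ ;\ \sum_i\mathsf D(\gamma_i)x_i=0\Big\},\qquad
\langle x,y\rangle=\sum_i x_i\cdot y_i ,
$$
where the dot is the intersection number in $T^n$. The group $K$ is a
direct summand of $\Lambda^s$. Matrices over $\Z[\Pi]$ act on $\Lambda^s$
through $\rho$.

\begin{lem}\label{lem:form}{\rm
$H_*(W)=H_*(X)\oplus\ker c_*$. The first summand is carried by a fiber in
$\partial W$, and $\ker c_*\cong K$ with a shift of degrees by two. Theintersection form of $W$ on $K$ is $\lambda(x,y)=\langle Gx,y\rangle$ for
an $s\times s$ matrix $G$ over $\Z[\Pi]$.
}\end{lem}
{\bf Proof}. The image of $H_*(T^n)$ in $H_*(W_0)$ is
$\operatorname{coker}\partial$, and $c$ maps it isomorphically to
$H_*(X)$. The kernel of $c_*$ on $H_*(W_0)$ is therefore identified with
$\ker\partial$. The boundary map $\Lambda^s\to H_*(W_0)$ takes values in
this kernel, as $c$ extends to $W$. It is
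$x\mapsto\sum\mathsf D(\gamma_i)x_i$, and is onto the kernel by Lemma
\ref{lem:relators}. This proves the first two assertions.

Fix an interior point $z\in D^2$. Prolong the core of each handle by a
homotopy in $P\times D^2$ to a singular disc with boundary in
$\Gamma\times\{z\}$. Modulo the first summand, which is in the radical, a
class $x\in K$ is represented by the sum of the chains
($i$-th disc)$\,\times x_i$ and a chain lying over
$(\Gamma\cup\bigcup\Delta_{ab})\times\{z\}$. Represent $y$ in the same way
with a point $z'\neq z$ and a second system of discs in general position.
The two cycles meet only over finitely many interior crossings of the
discs. Each contributes $\pm(gx_i)\cdot y_j$, where $g\in\Pi$ compares the
trivializations over the two discs. \QED

For a multi-degree $J=(j_1,\dots,j_t)$ let $\Lambda^J$ be spanned by the
$e_I$ with $j_\alpha$ indices in the $\alpha$-th block. Then
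$K=\bigoplus K_J$, and by Lemma \ref{lem:form}, $K_J$ pairs only with
$K_{J^c}$, where $J^c=(n_\alpha-j_\alpha)_\alpha$.

The {\it type} of $J$ is its class
$\nu\in\bigoplus_\alpha\Z/n_\alpha$. The bottom and the top exterior power
of a block are both trivial modules. So $\Lambda^J$ and $K_J$ depend only
on $\nu$, and so do, up to a common sign, the pairings
$\langle\ ,\ \rangle$ and $\lambda$. We write $\Lambda^\nu$, $K_\nu$ and
$\lambda_\nu:K_\nu\times K_{-\nu}\to\Z$. They have the following
properties.
\begin{itemize}
\item $K_0=\Z^s$, and $\lambda_0$ is the intersection form of $B$, which
is hyperbolic.
\item For $\nu\neq0$, counting bases gives
$$
\rk K_\nu=\Big(s+1-\sum_\alpha j_\alpha(n_\alpha-j_\alpha)\Big)
\prod_\alpha\binom{n_\alpha}{j_\alpha}=\rk K_{-\nu}.
$$
\item If $\nu=-\nu\neq0$, this rank is even, since some factor is a
central binomial coefficient. In this case $\lambda_\nu$ is
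$\varepsilon$-symmetric with the same sign $\varepsilon=\pm1$ as
$\langle\ ,\ \rangle$ on $(\Lambda^\nu)^s$.
\end{itemize}

\subsection{Modification of the link}

Let $\mathcal I\subset\Z[\Pi]$ be the augmentation ideal. The next lemma
is the reason why all degrees can be treated at once, and over $\Z$.

\begin{lem}\label{lem:ideal}{\rm
$\rho$ maps $\mathcal I$ onto
$\bigoplus_{\nu\neq0}\operatorname{End}(\Lambda^\nu)$.
}\end{lem}
{\bf Proof}. First let there be one block. The operator $E_{ab}E_{ba}$
projects onto the span of those $e_I$ with $a\in I$, $b\notin I$. For a
fixed $I$ with $0<|I|<n$, the product of these operators over all
$a\in I$, $b\notin I$ is the projection of $\Lambda$ onto $\Z e_I$.
Composing it with further operators $E_{ab}$ gives all matrix units of
$\bigwedge^{|I|}\Z^n$. Hence $\Z[\Pi]$ maps onto
$\bigoplus_\nu\operatorname{End}(\Lambda^\nu)$, including the summand $\Z$
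for $\nu=0$. For several blocks take the tensor product. Finally,
$\mathcal I$ is the kernel of the component $\nu=0$. \QED

\begin{lem}\label{lem:move}{\rm
Let $\Theta$ be an $s\times s$ matrix over $\mathcal I$. There are an
admissible link $\gamma'$ and a fiber preserving immersion
$\iota:W'\to W$ of the corresponding manifold which identifies $K'$ with
$K$, such that
$$
\lambda(x,y)-\lambda'(x,y)=\langle\Theta x,y\rangle+\langle x,\Theta y\rangle .
$$
}\end{lem}
{\bf Proof}. Suppose that $\gamma'$ is obtained from $\gamma$ by a generic
regular homotopy of framed links in $Y$. Insert a collar between $B_0$ and
the handles of $B$. The trace of the homotopy in this collar, together
with the cores, consists of framed immersed discs bounded by $\gamma'$.
They define an immersion $B'\to B$ which is the identity on $B_0$. It is
covered by an immersion $\iota:W'\to W$, and $\iota$ identifies $K'$ with
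$K$.

The images of two cycles acquire additional intersections only over the
double points of the discs. A double point between the $i$-th and the
$j$-th disc, with sign $\pm$ and group element $g$, contributes
$\pm\big((gx_i)\cdot y_j+x_j\cdot(gy_i)\big)$. So the formula holds with
$\Theta_{ji}$ the sum of these elements $\pm g$.

The homotopy preserves (b). To preserve (a) we create the double points in
pairs. Push a finger of $\gamma_i$ through $\gamma_j$, where $i=j$ is
allowed. This makes a double point of either prescribed sign, with some
group element $g$. The crossing change is undone by pushing back along a
short framed arc joining the two strands. Isotope this arc in $S^3$,
relative to its ends and away from the surgery link, but allow it to cross
$L$. In this way it can be given any homotopy class in $Y$. Now push back
along the new arc. The resulting framed link is isotopic to $\gamma$ in
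$S^3$, and the two double points contribute $\pm(g-h)$ with $h\in\Pi$
arbitrary. For any fixed $g$ these elements generate $\mathcal I$
additively, and every $g$ can be obtained by the choice of the finger.
Repeating the move realizes $\Theta$. \QED

On $W'$ we use the map $c\circ\iota$ and the framings pulled back by
$\iota$. They again have the properties in Lemma \ref{lem:framing}.

When $n\equiv2\pmod4$ we also need the Kervaire form. Put $l=n/2+2$. The
stable framing defines a quadratic refinement $q$ of $\lambda$ mod $2$ on
the part of $K$ in $H_l(W)$ (see \cite{B}, \cite{Br}). We use two standard
facts about it.
\begin{itemize}
\item[(Q1)] Let $x$ be represented mod $2$ by a generic immersion of a
closed manifold $Q$. Then $q(x)$ is the number of double points, plus a
term which depends only on $Q$, its normal bundle $\nu_Q$, and the induced
stable framing of $TQ\oplus\nu_Q$ (see \cite{Br}, \cite{KS}).
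\item[(Q2)] If $Q$ is embedded with trivial normal bundle, then $q(x)$ is
the mod $2$ Hopf invariant of the framed manifold $Q$ (see \cite{Br}). By
Adams \cite{A1} it vanishes unless $l=1,3,7$.
\end{itemize}
Represent $x$ in $W'$ and apply (Q1) to this representative and to its
image under $\iota$. Over a double point of the discs the image has
$(gx_i)\cdot x_j$ new double points mod $2$. Thus in Lemma \ref{lem:move}
\begin{equation}\label{eq:q}
q(x)-q'(x)=\langle\Theta x,x\rangle\pmod2 .
\end{equation}

\subsection{Identification of the total space}

{\bf Proof} of Theorem \ref{thm:fibration}. We choose the link in Step 1,
determine the homotopy type of $M$ in Step 2, and its diffeomorphism type
in Step 3.
\medskip

\noindent\underline{Step 1}. We show that $\gamma$ can be chosen so that
\begin{itemize}
\item[(A)] every $\lambda_\nu$ is unimodular, and there are direct
summands $H_\nu\subset K_\nu$ such that $H_{-\nu}$ is the annihilator of
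$H_\nu$;
\item[(B)] if $n\equiv2\pmod4$ and $l\neq3,7$, then $q$ vanishes on the
copy of $H_\nu$ in $K_J$ for every $J$ of type $\nu$ and total degree
$n/2$.
\end{itemize}

For $\nu=0$ let $H_0$ be spanned by one handle of each Hopf link. A basis
of $K_J$, for $J$ of type $0$, is given by the transverse preimages under
$(c,\pi)$ of the products of a coordinate subproduct of $X$ with the
standard spheres in $B$. These have trivial normal bundles, so (B) holds
by (Q2). The moves below change neither $\lambda_0$ nor, by (\ref{eq:q}),
these values of $q$.

For $\nu\neq0$ we use Lemmas \ref{lem:ideal} and \ref{lem:move}. As
$K_{\pm\nu}$ are direct summands and $\langle\ ,\ \rangle$ is unimodular,
every bilinear form $\beta$ on $K_\nu\times K_{-\nu}$ equals
$\langle\Theta x,y\rangle$ for some $\Theta$ which acts as zero on all
types other than $\nu$. So we can treat each set $\{\nu,-\nu\}$
separately. If $\nu\neq-\nu$, we can replace $\lambda_\nu$ by any pairing.
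If $\nu=-\nu$, we can add to it any form
$\beta(x,y)+\varepsilon\beta(y,x)$.

Consider the following homomorphisms $K_\nu\to\Z/2$.
\begin{itemize}
\item If $n\equiv2\pmod4$, the restrictions $q|_{K_J}$ for the $J\neq J^c$
of type $\nu$ and total degree $n/2$. They are additive because $\lambda$
vanishes on $K_J\times K_J$.
\item If $\nu=-\nu$, the map $x\mapsto\lambda_\nu(x,x)$ mod $2$.
\end{itemize}
There are at most $2^t+1$ of them, and the moves do not change them. Take
$s$ so large that all $K_\nu$ have rank greater than $2^{t+2}$. Lifting
the homomorphisms to $\Z$, we can choose in their common kernels direct
summands $H_\nu$ with $\rk H_\nu+\rk H_{-\nu}=\rk K_\nu$.

If $\nu\neq-\nu$, replace $\lambda_\nu$ by a unimodular pairing for which
$H_\nu$ and $H_{-\nu}$ annihilate each other. If $\nu=-\nu$, then
$\lambda_\nu$ is even on $H_\nu$. In a basis beginning with one of $H_\nu$
we can therefore change its matrix to
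$\left(\begin{smallmatrix}0&1\\ \varepsilon&*\end{smallmatrix}\right)$,
with square blocks. This gives (A), and also (B) for $J\neq J^c$.

In the remaining case of (B) we have $J=J^c$ and $\varepsilon=-1$. Now $q$
is additive on $H_\nu$. Choose a symmetric $\beta$ with
$\beta(x,x)\equiv q(x)$ on $H_\nu$. The corresponding move preserves
$\lambda$, and by (\ref{eq:q}) it makes $q$ vanish on $H_\nu$.
\medskip

\noindent\underline{Step 2}. Extend a diffeomorphism $\partial B\to S^3$
to a map $b:B\to D^4$, and consider
$$
f=(c,b\circ\pi):(W,M)\to(X\times D^4,X\times S^3).
$$
It has degree one for suitable orientations. The group $H_*(W)$ is free,
and its intersection form is zero on $H_*(X)$ and unimodular on $K$. By
duality, the kernel and the cokernel of $H_*(W)\to H_*(W,M)$ are both free
of the same rank as $H_*(X)$. So $H_*(M)$ is free of the same rank as
$H_*(X\times S^3)$. A map of degree one is onto in homology, hence $f|_M$
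is a homology isomorphism. Both manifolds being simply connected, $f|_M$
is a homotopy equivalence.
\medskip

\noindent\underline{Step 3}. The stable framing of $W$ makes $f$ a normal
map of dimension $n+4\geq6$. By the fundamental theorem of simply
connected surgery \cite{B}, it is normally cobordant relative to $M$ to a
homotopy equivalence if one obstruction vanishes. This obstruction is zero
for odd $n$. For even $n$ it is given by the signature ($n\equiv0$ mod
$4$) or the Arf invariant of $q$ ($n\equiv2$ mod $4$) on the middle
dimensional kernel $\bigoplus_{|J|=n/2}K_J$.

By (A), the copies of the $H_\nu$ form a Lagrangian of this kernel. So the
signature vanishes, and by (B) so does the Arf invariant if $l\neq3,7$. If
$l=3$ or $7$, we can make the Arf invariant vanish by an interior
connected sum with a suitably framed $S^l\times S^l$. In all cases we
obtain a homotopy equivalence of pairs
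$$
f_1:(W_1,M)\to(X\times D^4,X\times S^3)
$$
which agrees with $f$ on $M$ as a normal map.

The target and its boundary are simply connected. By the $\pi$--$\pi$
theorem \cite{W}, two such homotopy equivalences with the same normal
invariant in $[X\times D^4,G/O]=[X,G/O]$ have diffeomorphic domains.
Restricting $f_1$ over $X\times\{\mathrm{pt}\}$, for a regular value of
$\pi$ in $S^3$, we see that its normal invariant is that of $c:T^n\to X$
with the invariant framing. This is the product of the normal maps
$T^{n_\alpha}\to S^{n_\alpha}$, which represent the powers
$\eta^{n_\alpha}$ of the Hopf element in the stable stems.

These powers desuspend to $\pi_{n_\alpha+3}(S^3)$. So the normal invariant
lies in the image of the group $[X,SG_4]$, where $SG_4$ is the monoid of
degree one self-maps of $S^3$. Every element of this image is the normal
invariant of a self-equivalence $(x,y)\mapsto(x,h(x)y)$ of
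$(X\times D^4,X\times S^3)$, where $h:X\to SG_4$ and $h(x)$ is extended
radially to $D^4$. Therefore $W_1$ is diffeomorphic to $X\times D^4$, and
$M$ to $X\times S^3$. \QED

\section{Further remarks}\label{sec:remarks}

\begin{rem}{\rm
The fibration $S^5\to S^3$ of \cite{KKMM} has no framed analogue on
spheres of high dimension. By Proposition \ref{prop:foliation}, a framed
nodal $T^n$-fibration on $S^{n+3}$ with $n\geq3$ gives $n-1$ independent
vector fields, and by Adams \cite{A2} this forces $n=4$. This is why
products of spheres take the place of spheres in this article.
}\end{rem}

\begin{rem}{\rm
Theorem \ref{thm:main} is not a general existence theorem for regular
Poisson structures, and it says nothing about coranks one and two. To
obtain corank one by pulling back a foliation of $S^3$, as in \cite{KKMM},
one would ask the monodromy along the leaves to preserve a symplectic
class of the fiber. Lemma \ref{lem:ideal} fails for symplectic monodromy,
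which fixes all powers of that class. We also do not know which of $m-4$,
$m-3$ and $m-2$ is the exact rank of a simply connected product in Theorem
\ref{thm:main} when $m$ is large.
}\end{rem}

\end{document}
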